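\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of a Berestycki-Lions type result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the abstract critical point theorem of Alves, Duarte and Souto for Berestycki-Lions type problems. No deformation is used. Criticality of the minimizer on the Pohozaev set follows from the intermediate value theorem and the definition of the generalized directional derivative.
\end{abstract}

\maketitle

\section{Introduction}

The variational study of the equation
\begin{equation}\label{BL}
-\Delta u=g(u), \quad \mbox{in} \quad \mathbb{R}^N,
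\end{equation}
for general nonlinearities goes back to Berestycki and Lions \cite{BL}. For $N\geq 3$ they minimized the Dirichlet integral under the constraint $\int_{\mathbb{R}^N}G(u)\,dx=1$, where $G'=g$ and $G(0)=0$, and removed the Lagrange multiplier by a dilation. Shatah \cite{Shatah} used instead the constraint given by the Pohozaev identity, and Jeanjean and Tanaka \cite{JT} identified the least energy of \eqref{BL} with the mountain pass level.

A dilation no longer removes the multiplier when the operator is a sum of terms that scale differently, as in
$$
(-\Delta)^{\alpha}u+(-\Delta)^{\beta}u=g(u), \quad \mbox{in} \quad \mathbb{R}^N.
$$
If $g$ is discontinuous, there is the further difficulty that the energy is only locally Lipschitz. In \cite{ADS}, Alves, Duarte and Souto proved an abstract theorem designed for both situations. Their proof starts from a minimizer on a Pohozaev set. Assuming that it is not critical, they bound the generalized gradient away from zero in a neighborhood, apply a deformation lemma for locally Lipschitz functionals, and reach a contradiction by showing that every path from the origin along which the energy tends to $-\infty$ meets the Pohozaev set. Later, Alves \cite{Alves} gave a simple global minimization argument for a different abstract theorem, in which the possibility of absorbing the multiplier is a hypothesis.

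The purpose of this note is to prove the theorem of \cite{ADS} directly. To state it, let $(X,\|\cdot\|)$ be a reflexive Banach space, let $\psi_1,\dots,\psi_n,\Phi:X\to\mathbb{R}$ be continuous, and put
$$
J=\sum_{i=1}^{n}\psi_i \quad \mbox{and} \quad I=J-\Phi .
$$
We are given real numbers $\lambda_1,\dots,\lambda_n,\lambda_\Phi$ and a map $(t,u)\mapsto u_t$ from $[0,\infty)\times X$ to $X$ such that, for all $u\in X$, $t>0$ and $1\leq i\leq n$:
\begin{itemize}
\item[$(X_1)$] $\psi_i(u_t)=t^{\lambda_i}\psi_i(u)$;
\item[$(X_2)$] $\Phi(u_t)=t^{\lambda_\Phi}\Phi(u)$;
\item[$(X_3)$] $0<\max\{\lambda_1,\dots,\lambda_n\}<\lambda_\Phi$;
\item[$(X_4)$] $u_0=0$;
\item[$(X_5)$] the curve $t\mapsto u_t$, called the \emph{fibre} of $u$, is continuous on $[0,\infty)$.
\end{itemize}
We are also given weakly closed sets $X^+,X^r\subset X$ and a map $Q:X^+\to X^r$ such that:
\begin{itemize}
\item[$(X_6)$] $\psi_i(Q(u))\leq\psi_i(u)$ for all $u\in X^+$ and all $i$;
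\item[$(X_7)$] $\Phi(Q(u))\geq\Phi(u)$ for all $u\in X^+$;
\item[$(X_8)$] $u_t\in X^r$ whenever $u\in X^r$ and $t\geq0$.
\end{itemize}
The \emph{Pohozaev operator} and the \emph{Pohozaev set} are
$$
K=\sum_{i=1}^{n}\lambda_i\psi_i-\lambda_\Phi\Phi
\quad \mbox{and} \quad
\mathcal{P}=\{u\in X\setminus\{0\}: K(u)=0\},
$$
and $\mathcal{P}^+=\mathcal{P}\cap X^+$. The remaining hypotheses are:
\begin{itemize}
\item[$(F_1)$] $\Phi(0)=0$, and $\Phi$ is positive at some point;
\item[$(F_2)$] each $\psi_i$ is nonnegative, and $J(u)=0$ if and only if $u=0$;
\item[$(F_3)$] there is $r>0$ such that $K(u)>0$ for $0<\|u\|<r$;
\item[$(F_4)$] a sequence $(w_k)$ with $\Phi(w_k)\geq0$ tends to $0$ if $J(w_k)\to0$, and is bounded if $(J(w_k))$ is bounded;
\item[$(F_5)$] if $w_k\in X^r$ and $w_k\rightharpoonup w$, then $\limsup_{k}\Phi(w_k)\leq\Phi(w)$;
\item[$(F_6)$] if $w_k\rightharpoonup w$, then $\psi_i(w)\leq\liminf_{k}\psi_i(w_k)$ for all $i$.
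\end{itemize}
When $I$ is locally Lipschitz, its generalized directional derivative and generalized gradient are defined (see Clarke \cite{Clarke}) by
\begin{gather*}
I^0(u;z)=\limsup_{y\to u,\ s\downarrow0}\frac{I(y+sz)-I(y)}{s},\\
\partial I(u)=\{\xi\in X^*:\langle\xi,z\rangle\leq I^0(u;z)\ \mbox{ for all } z\in X\}.
\end{gather*}
Thus $0\in\partial I(u)$ means exactly that $I^0(u;z)\geq0$ for every $z\in X$.

\begin{theorem}[Alves, Duarte and Souto {\cite[Theorem 1.1]{ADS}}]\label{T1}
Assume $(X_1)$--$(X_8)$, $(F_1)$--$(F_6)$ and
$$
c:=\inf_{\mathcal{P}}I=\inf_{\mathcal{P}^+}I .
$$
Then $c>0$ and there is $u\in\mathcal{P}$ with $I(u)=c$. If $I$ is locally Lipschitz, this $u$ satisfies $0\in\partial I(u)$.
\end{theorem}

The idea of the proof is as follows. The minimizer $u$ lies on a fibre along which $I\leq c$, and $K$ changes sign there at $u$. If the fibre is translated by a small vector $sz$, it still meets $\mathcal{P}$ near $u$. This gives a point $y$ near $u$ with
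$$
I(y)\leq c\leq I(y+sz),
$$
that is, a nonnegative difference quotient in the definition of $I^0(u;z)$. We need no information on where $y$ is, because that definition lets the base point move.

The closest earlier argument that we know is that of Liu, Wang and Wang \cite[Lemma 2.5]{LWW} for a Nehari constraint, adapted to a Pohozaev-type constraint by Ruiz and Siciliano \cite{RS}. The idea of perturbing a fibre in one direction and applying the intermediate value theorem to the constraint is taken from those papers. They argue by contradiction for a functional with continuous directional derivatives: a descent direction is chosen, the fibre is bent with a cut-off function, and the mean value theorem shows that the energy stays below $c$ on the new curve. Here the translation is rigid, the direction is arbitrary, and the energy of the translated curve is never estimated from above. Hence no cut-off, mean value theorem or differentiability is needed.

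Recent criteria for the criticality of constrained minimizers, due to Mederski and Zeng \cite[Lemma A.1]{MZ} and to Li, Mederski and Zeng \cite[Theorem 4.1]{LMZ}, concern another class of nonsmooth functionals and criticality in the sense of Szulkin. In \cite{LMZ} the minimizer is first perturbed and then brought back to the constraint by a linear scaling. Theorem \ref{T1} assumes neither linearity nor continuity of $u\mapsto u_t$, and we perform the two operations in the opposite order.

The note is organized as follows. In Section 2 we find a fibre along which $I\leq c$. This section is a shortened form of the compactness argument in \cite[Section 2]{ADS}; the symmetrized sequence is not projected back onto $\mathcal{P}$, so $(X_8)$ is not needed. In Section 3 we prove Theorem \ref{T1}. No result of the papers above is used.

\section{Preliminary results}

We may assume that $0<\lambda_i<\lambda_\Phi$ for every $i$. Indeed, if $\lambda_i\leq0$, then for $0<t\leq1$ we have $0\leq\psi_i(u)\leq\psi_i(u_t)$, and $\psi_i(u_t)\to\psi_i(0)=0$ as $t\to0$ by $(X_4)$, $(X_5)$ and $(F_2)$. So $\psi_i\equiv0$, and this term can be discarded.

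On $\mathcal{P}$ we have $\Phi=\sum_i\frac{\lambda_i}{\lambda_\Phi}\psi_i$ and $I=\sum_i\big(1-\frac{\lambda_i}{\lambda_\Phi}\big)\psi_i$. All these coefficients are positive. If $\theta$ is the smallest of them, then
\begin{equation}\label{theta}
\Phi\geq\theta J>0 \quad \mbox{and} \quad I\geq\theta J \quad \mbox{on } \mathcal{P}.
\end{equation}

\begin{lemma}\label{L1}
If $\Phi(v)>0$, there is $\tau>0$ such that $v_\tau\in\mathcal{P}$ and
$$
K(v_t)>0 \quad \mbox{for } 0<t<\tau, \qquad K(v_t)<0 \quad \mbox{for } t>\tau .
$$
If $v\in\mathcal{P}$, then $\tau=1$ and $I(v_t)\leq I(v)$ for all $t>0$.
\end{lemma}

\begin{proof}
By $(F_1)$ and $(F_2)$, some $\psi_i(v)$ is positive. Hence
$$
t^{-\lambda_\Phi}K(v_t)=\sum_{i=1}^{n}\lambda_i t^{\lambda_i-\lambda_\Phi}\psi_i(v)-\lambda_\Phi\Phi(v)
$$
decreases strictly and continuously on $(0,\infty)$, from $+\infty$ to $-\lambda_\Phi\Phi(v)<0$. Let $\tau$ be its zero. Since $\Phi(v_\tau)>0$, we have $v_\tau\neq0$, so $v_\tau\in\mathcal{P}$. If $v\in\mathcal{P}$, the right-hand side vanishes at $t=1$, so $\tau=1$. By $(X_1)$ and $(X_2)$, $t\frac{d}{dt}I(v_t)=K(v_t)$, and therefore $I(v_t)\leq I(v_1)=I(v)$.
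\end{proof}

\begin{lemma}\label{L2}
We have $0<c<\infty$, and there is $v\in X$ such that
\begin{equation}\label{fibre}
\Phi(v)>0 \quad \mbox{and} \quad I(v_t)\leq c \quad \mbox{for all } t>0 .
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal{P}$ is nonempty by $(F_1)$ and Lemma \ref{L1}, and it stays away from the origin by $(F_3)$. So \eqref{theta} and $(F_4)$ give $m:=\inf_{\mathcal{P}}J>0$ and $\theta m\leq c<\infty$.

Take $w_k\in\mathcal{P}^+$ with $I(w_k)\to c$ and put $q_k=Q(w_k)\in X^r$. By $(X_6)$, $(X_7)$ and \eqref{theta},
$$
\Phi(q_k)\geq\Phi(w_k)\geq\theta m \quad \mbox{and} \quad J(q_k)\leq J(w_k)\leq I(w_k)/\theta .
$$
By $(F_4)$ and reflexivity, $q_k\rightharpoonup v$ along a subsequence, and $(F_5)$ gives $\Phi(v)\geq\theta m>0$. For fixed $t>0$ we have $I(w_t)=\sum_i t^{\lambda_i}\psi_i(w)-t^{\lambda_\Phi}\Phi(w)$ for every $w\in X$. Using in turn $(F_5)$--$(F_6)$, $(X_6)$--$(X_7)$ and Lemma \ref{L1}, we get
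\[
I(v_t)\leq\liminf_{k\to\infty}I((q_k)_t)\leq\liminf_{k\to\infty}I((w_k)_t)\leq\lim_{k\to\infty}I(w_k)=c . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $v$ from Lemma \ref{L2} and the corresponding $\tau$ from Lemma \ref{L1}, and set $u=v_\tau$. Then $u\in\mathcal{P}$ and $I(u)\leq c$, so $I(u)=c>0$.

Suppose now that $I$ is locally Lipschitz, and fix $z\in X$. For $0<\varepsilon<\tau$ we have $K(v_{\tau-\varepsilon})>0>K(v_{\tau+\varepsilon})$. As $K$ is continuous, there is $s_\varepsilon\in(0,\varepsilon)$ with
$$
K(v_{\tau-\varepsilon}+s_\varepsilon z)>0>K(v_{\tau+\varepsilon}+s_\varepsilon z).
$$
By $(X_5)$ and the intermediate value theorem, there is a point $y_\varepsilon=v_{t_\varepsilon}$, with $|t_\varepsilon-\tau|<\varepsilon$, such that $K(y_\varepsilon+s_\varepsilon z)=0$. As $\varepsilon\to0$, both $y_\varepsilon$ and $y_\varepsilon+s_\varepsilon z$ tend to $u\neq0$. Hence $y_\varepsilon+s_\varepsilon z\in\mathcal{P}$ for small $\varepsilon$, and \eqref{fibre} gives
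$$
I(y_\varepsilon)\leq c\leq I(y_\varepsilon+s_\varepsilon z).
$$
Therefore
$$
I^0(u;z)\geq\limsup_{\varepsilon\to0}\frac{I(y_\varepsilon+s_\varepsilon z)-I(y_\varepsilon)}{s_\varepsilon}\geq0 .
$$
Since $z$ is arbitrary, $0\in\partial I(u)$.
\end{proof}

The smooth case follows at once.

\begin{corollary}
Under the hypotheses of Theorem \ref{T1}, if $I\in C^1(X,\mathbb{R})$, then there is $u\in\mathcal{P}$ with $I(u)=c>0$ and $I'(u)=0$.
\end{corollary}

\begin{proof}
In this case $I'(u)z=I^0(u;z)\geq0$ for all $z\in X$. Replace $z$ by $-z$.
\end{proof}

\begin{remark}
We did not use $(X_8)$ or the weak closedness of $X^+$ and $X^r$. Nor did we use the identity $w_1=w$, which holds for dilations and is used in the proof in \cite{ADS}, but is not among the hypotheses. If it holds and $I$ is locally Lipschitz, then \emph{every} minimizer $w$ of $I$ on $\mathcal{P}$ is critical. Indeed, by Lemma \ref{L1}, $v=w$ satisfies \eqref{fibre} with $\tau=1$, and the proof above applies to $u=w_1=w$.
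\end{remark}

\begin{remark}
Without the Lipschitz assumption, the same proof shows that $u$ has zero weak slope in the sense of Degiovanni and Marzocchi \cite{DM}. This means that there are no $\sigma,\delta>0$ and continuous $H:B_\delta(u)\times[0,\delta]\to X$ with
$$
\|H(y,s)-y\|\leq s \quad \mbox{and} \quad I(H(y,s))\leq I(y)-\sigma s .
$$
If they existed, we could take $\varepsilon$ small and write $H(v_t,s)$ in place of $v_t+sz$ above. This would give $H(y_\varepsilon,s_\varepsilon)\in\mathcal{P}$, and so $c\leq I(H(y_\varepsilon,s_\varepsilon))\leq c-\sigma s_\varepsilon$, which is impossible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alves} C. O. Alves, \emph{A global minimization trick to solve some classes of Berestycki-Lions type problems}, arXiv:1907.05952.

\bibitem{ADS} C. O. Alves, R. C. Duarte and M. A. S. Souto, \emph{A Berestycki-Lions type result and applications}, Rev. Mat. Iberoam. 35 (2019), 1859--1884. Numbering as in arXiv:1708.02263.

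\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{Clarke} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, New York, 1983.

\bibitem{DM} M. Degiovanni and M. Marzocchi, \emph{A critical point theory for nonsmooth functionals}, Ann. Mat. Pura Appl. 167 (1994), 73--100.

\bibitem{JT} L. Jeanjean and K. Tanaka, \emph{A remark on least energy solutions in $\mathbb{R}^N$}, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.

\bibitem{LMZ} B. Li, J. Mederski and X. Zeng, \emph{A sharp Born--Infeld logarithmic Sobolev inequality and ground states}, arXiv:2612.24731.

\bibitem{LWW} J.-Q. Liu, Y.-Q. Wang and Z.-Q. Wang, \emph{Solutions for quasilinear Schr\"odinger equations via the Nehari method}, Comm. Partial Differential Equations 29 (2004), 879--901.

\bibitem{MZ} J. Mederski and X. Zeng, \emph{Ground state solutions to Born-Infeld-Choquard problem}, arXiv:2606.15858.

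\bibitem{RS} D. Ruiz and G. Siciliano, \emph{Existence of ground states for a modified nonlinear Schr\"odinger equation}, Nonlinearity 23 (2010), 1221--1233.

\bibitem{Shatah} J. Shatah, \emph{Unstable ground state of nonlinear Klein-Gordon equations}, Trans. Amer. Math. Soc. 290 (1985), 701--710.

\end{thebibliography}

\end{document}
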